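\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1.}}
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{Phase coexistence for random graphs from addable minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the uniform random graph on $n$ labelled vertices from a minor-closed class whose excluded minors are $2$-connected. For planar graphs and many related classes the number of edges obeys a law of large numbers. We show that this fails in general. For every $k$ we construct a class in which the number of edges per vertex converges in distribution to the uniform law on $k$ points, and these points can be arbitrarily far apart. The degrees have bounded second moment, but the graphs do not converge almost surely in the sense of Benjamini and Schramm. Intermediate edge densities have probability of order $n^{-1/2}$ and are realized by two giant blocks in different phases.
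\end{abstract}

\textbf{keywords.} minor-closed class; random graph; condensation; phase coexistence; local limit

\section{Introduction}

A minor-closed class of graphs is \emph{proper} if it omits some graph, and \emph{addable} if all its excluded minors are $2$-connected. A graph then belongs to the class exactly when each of its blocks does. Forests, series-parallel graphs, planar graphs and $K_t$-minor-free graphs are examples. Several features of the random planar graph are shared by all proper addable minor-closed classes \cite{MSW,McD09}. There is a growth constant, the largest component misses only a tight number of vertices, and every connected member of the class has linearly many pendant copies.

Finer results are known when the class can be enumerated. The number of edges is asymptotically normal, with linear mean and variance, for planar graphs \cite{GN}, for classes determined by a sufficiently regular family of $3$-connected graphs \cite{GNR}, and for subcritical classes, in which all blocks are small \cite{DFKKR}. For subcritical classes Georgakopoulos and Wagner \cite{GW} proved almost sure convergence in the local sense of Benjamini and Schramm \cite{BS}. For planar graphs Stufler \cite{St23} proved that the empirical distribution of neighbourhoods has a deterministic limit. The extension of such results to general minor-closed classes is raised in \cite{GW}. The obstruction identified there is the presence of vertices of large degree, as in the non-addable class of apex forests.

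The most basic question of this kind concerns the edges. Let $C_n$ be a uniformly random connected graph on $\{1,\dots,n\}$ from a proper addable minor-closed class, and let $e(C_n)$ be its number of edges. The results above suggest that
\begin{equation}\label{lln}
e(C_n)/n\to\kappa\quad\text{in probability, for some constant }\kappa .
\end{equation}
To our knowledge it has been open whether (\ref{lln}) holds for every such class. Without addability one can try to violate it by taking the union of two equally large classes. But an addable class that contains two families of graphs also contains all their mixtures, and in the subcritical case this mixing restores (\ref{lln}). We prove the following.
\begin{itemize}
\item[1.] The law of large numbers (\ref{lln}) is false in general. The limit law of $e(C_n)/n$ can have any finite number of atoms, at arbitrarily large distances from each other. Almost sure local convergence fails in these examples, although the degrees have bounded second moment.
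\end{itemize}
Mixing is prevented by condensation. The blocks of $C_n$ follow a product measure conditioned on their total size. In our examples this constraint lies above the critical density, so the excess goes into one giant block, as it does for planar graphs \cite{GNR,PS}. The giant block has a planar skeleton whose edges carry gadgets of bounded size. All gadgets of one block must come from one of $k$ families, and the giant block chooses the family at random. The families have to be closed under minors, to contain exactly the same number of graphs, and to differ widely in their numbers of edges.
\begin{itemize}
\item[2.] We determine the probability of edge densities between the atoms. It is of order $n^{-1/2}$, and on this event the graph separates into two giant blocks whose sizes obey a lever rule.
\end{itemize}
Phase transitions as a function of the edge density were found earlier in \cite{GNR}, where the largest block changes from sublinear to linear size. Here several condensed phases coexist under the uniform measure itself.

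Section 2 introduces the block ensembles and the gadget families, and Section 3 states the results. All proofs are collected in Section 4. In Section 5 we relate the examples to first order transitions and say which questions they leave open. The enumerative results that we quote are listed in the appendix.

\section{Preliminaries}

\subsection{Block ensembles}

Graphs are finite, simple and labelled, and multigraphs have no loops. We write $|G|$ and $e(G)$ for the numbers of vertices and edges, and $[n]=\{1,\dots,n\}$. A \emph{block} is a $2$-connected graph or $K_2$.

Let $\cB$ be a family of blocks that is closed under isomorphism and contains $K_2$, and let $\cB_m$ be the set of its members on $[m]$. The \emph{block-stable} class $\cG(\cB)$ consists of the graphs all of whose blocks lie in $\cB$. We denote by $\cC_n$ the set of its connected members on $[n]$, and by $C_n$ a uniformly random element of $\cC_n$. If $\cG(\cB)$ is minor-closed, then it is addable.

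The \emph{mass} of a block $b$ is $|b|-1$. The masses of the blocks of a connected graph on $[n]$ add up to $n-1$. Fix $x>0$. For an isomorphism class $b$ in $\cB$ with $\ell(b)$ labellings, and for $m\ge1$, put
\begin{equation}\label{lambda}
\lambda(b)=\ell(b)\,\frac{x^{|b|-1}}{(|b|-1)!}\ ,\qquad
\lambda_m=\sum_{|b|=m+1}\lambda(b)=|\cB_{m+1}|\,\frac{x^m}{m!}\ .
\end{equation}
Assume that $\Lambda=\sum_m\lambda_m$ is finite. Let $Z_b$ be independent Poisson variables with means $n\lambda(b)$, and let $\Sigma_n=\sum_b(|b|-1)Z_b$ be the total mass. The following is a standard consequence of the block decomposition.

\begin{lemma}\label{poisson}
The numbers of blocks of $C_n$ in the different isomorphism classes have the joint law of $(Z_b)$ conditioned on $\Sigma_n=n-1$. Moreover,
\begin{equation}\label{cn}
|\cC_n|=n!\,n^{-2}x^{1-n}e^{n\Lambda}\,\PP(\Sigma_n=n-1)\ .
\end{equation}
\end{lemma}

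\subsection{Planar graphs with gadgets}

A \emph{gadget} is a graph $N$ with two distinguished non-adjacent vertices $u,v$, its \emph{poles}, and at least one further vertex. The further vertices are called \emph{inner}, and their number is the \emph{size} of $N$.

An \emph{expansion} of a multigraph $S$ is a simple graph obtained by replacing some edges of $S$ by gadgets. The poles are identified with the ends of the edge, and the inner vertices are new. We call $S$ the \emph{skeleton}, and the edges that are not replaced \emph{plain}.

Fix an integer $r\ge5$, and let $\Omega$ be the set of gadgets with inner vertex set $[r]$, so that $|\Omega|=2^{r(r+3)/2}$. The group $\Gamma=S_r\times\mathbb Z_2$ acts on $\Omega$ by permuting the inner vertices and exchanging the poles. A \emph{down-set} is a $\Gamma$-invariant set $\cD\subset\Omega$ that is closed under deletion of edges. A gadget is \emph{admissible} for $\cD$ if its size is less than $r$ or if it is isomorphic to a member of $\cD$. Let $\cP(\cD)$ be the class of all expansions of planar multigraphs by admissible gadgets.

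\begin{lemma}\label{closed}
For every down-set $\cD$, the class $\cP(\cD)$ is minor-closed and does not contain $K_{r+3}$. Every block $b\in\cP(\cD)$ satisfies $e(b)\le(r+3)(|b|-1)$.
\end{lemma}

To count the blocks in $\cP(\cD)$ we need a canonical skeleton. A gadget $N$ is \emph{decomposable} if it is an expansion, by gadgets smaller than $N$, of a multigraph $S$ that contains $u$ and $v$ and for which $S+uv$ is planar. It is an \emph{atom} if it is not decomposable and $N+uv$ is $2$-connected.

If $N+uv$ is $3$-connected and non-planar, then $N$ is an atom, because the poles of a smaller gadget inside $N$ would separate $N+uv$. The next lemma is a variant of the decomposition of $2$-connected graphs into networks \cite{Tutte,Walsh}.

\begin{lemma}\label{unique}
The blocks in $\cP(\cD)$ are exactly the expansions, by admissible atoms, of planar multigraphs whose underlying simple graph is a block. For a block with more than $2r+2$ vertices this representation is unique.
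\end{lemma}

Let $b_{n,q}$ be the number of planar blocks on $[n]$ with $q$ edges, and write
\[
b_n(y)=\sum_q b_{n,q}\,y^q\ ,\qquad B(x,y)=\sum_{n\ge2}b_n(y)\,\frac{x^n}{n!}\ .
\]
Let $K(x,y)$ be the sum of $x^jy^{e(N)}/j!$ over all $j$ and all admissible atoms $N$ with inner vertex set $[j]$. This is a polynomial. Two adjacent skeleton vertices are joined by a non-empty \emph{bundle}, which consists of at most one plain edge and a set of atoms. Hence the representations in Lemma \ref{unique} have exponential generating function
\begin{equation}\label{subst}
B\big(x,w(x,y)\big)\ ,\qquad\text{where}\quad w(x,y)=(1+y)\,e^{K(x,y)}-1\ .
\end{equation}
The coefficient of $x^m$ counts the blocks of $\cP(\cD)$ exactly if $m>2r+2$, and is an upper bound for every $m$.

\subsection{Gadget families of equal weight}

From now on $k\ge2$ is fixed. The first proposition provides the competing families.

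\begin{proposition}\label{families}
For all large $r$ there are a down-set $\cD_0$ and sets of atoms $\cR_1,\dots,\cR_k\subset\Omega\setminus\cD_0$ with the following properties.
\begin{itemize}
\item[(a)] Each $\cD_i=\cD_0\cup\cR_i$ is a down-set.
\item[(b)] $|\cR_1|=\dots=|\cR_k|\ge2^{-r/4-1}|\Omega|$, and $|\cD_0|/|\cR_1|\to0$ as $r\to\infty$.
\item[(c)] Every member of $\cR_{i+1}$ has at least $r^{5/4}/2$ more edges than every member of $\cR_i$.
\end{itemize}
\end{proposition}

Exact equality in (b) is essential, since any difference would be amplified exponentially in a large block. Let $\cB^i$ be the family of blocks in $\cP(\cD_i)$. The second proposition contains all the estimates on these families that we need.

\begin{proposition}\label{blocks}
For all large $r$ there are constants $x_c,c_0>0$ and $\rho_1,\dots,\rho_k$ with $\rho_{i+1}-\rho_i\ge r^{1/4}/4$, such that for $i=1,\dots,k$:
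\begin{itemize}
\item[(a)] $|\cB^i_m|\sim c_0\,m^{-7/2}x_c^{-m}\,m!$ as $m\to\infty$.
\item[(b)] For every $\delta>0$, the proportion of $b\in\cB^i_m$ with $|e(b)-\rho_im|>\delta m$ is exponentially small in $m$.
\item[(c)] $\sum_m m^2\,|\cB^i_m|\,x_c^{m-1}/m!\le2^{-r/5}$.
\end{itemize}
\end{proposition}

\section{Main Results}

\subsection{Limit law of the edge density}

Given $k\ge2$ and $\Delta>0$, fix $r$ so large that Propositions \ref{families} and \ref{blocks} hold and
\begin{equation}\label{rchoice}
r^{1/4}\ge\max\{8\Delta,44\}\ ,\qquad k(r+3)\,2^{-r/5}\le1\ .
\end{equation}
Our example is the class
\begin{equation}\label{class}
\cG=\cG(\cB)\ ,\qquad \cB=\cB^1\cup\dots\cup\cB^k\ .
\end{equation}
Every block of a minor of a graph $G$ is a minor of a block of $G$. So by Lemma \ref{closed}, $\cG$ is a proper addable minor-closed class.

We use the weights (\ref{lambda}) with $x=x_c$, and define the critical densities of mass and of edges by
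\begin{equation}\label{critical}
\vartheta=\sum_b(|b|-1)\lambda(b)\ ,\qquad \kappa_0=\sum_be(b)\lambda(b)\ .
\end{equation}
Proposition \ref{blocks}(c), Lemma \ref{closed} and (\ref{rchoice}) give $\vartheta\le1/2$ and $\kappa_0\le1$. Put
\[
\kappa_i=\kappa_0+(1-\vartheta)\rho_i\ ,\qquad i=1,\dots,k\ .
\]
Then $\kappa_{i+1}-\kappa_i\ge\Delta$ for $1\le i<k$.

\begin{theorem}\label{main}
For the proper addable minor-closed class (\ref{class}), $e(C_n)/n$ converges in distribution to the uniform law on $\{\kappa_1,\dots,\kappa_k\}$. The same holds for a graph chosen uniformly among all members of $\cG$ on $[n]$.
\end{theorem}

In particular (\ref{lln}) fails, and the variance of $e(C_n)$ is of order $n^2$. The two terms in $\kappa_i$ come from different parts of the graph. The small blocks carry mass $\vartheta n$ and $\kappa_0n$ edges, whatever the value of $i$. The remaining mass forms one block with about $\rho_i$ edges per vertex. We define the \emph{type} of a block $b$ as the least $i$ that minimizes $|e(b)/|b|-\rho_i|$.

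\subsection{Local limits}

A sequence of finite graphs converges in the Benjamini--Schramm sense if, for every radius, the ball around a uniformly chosen root converges in distribution. For random graphs, \emph{almost sure} convergence means that the sampled sequence has this property with probability one. Convergence \emph{in distribution} means that one averages over the graph as well as over the root.

\begin{theorem}\label{local}
For the class (\ref{class}),
\begin{equation}\label{second}
\sup_n\ \EE\Big[\frac1n\sum_{z\in[n]}\deg_{C_n}(z)^2\Big]<\infty\ .
\end{equation}
If the graphs $C_n$ are sampled independently, then with probability one their degree distributions do not converge. In particular, $(C_n)$ almost surely has no Benjamini--Schramm limit.
\end{theorem}

By (\ref{second}) the degree of the root is uniformly integrable, so the rooted graphs form a tight sequence \cite{BLS}. Thus the almost sure convergence theorem of \cite{GW} does not extend to addable minor-closed classes, even when large degrees are absent.

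Stufler \cite[Question 6.40]{St20} asked whether convergence in distribution holds for all block-weighted random graphs whose generating function has positive radius of convergence. This includes uniform graphs from block-stable classes. Our construction gives a negative answer at that level of generality.

\begin{theorem}\label{stable}
There is a block-stable subclass of $\cG$ whose exponential generating function has positive radius of convergence, and for which $C_n$ does not converge in distribution in the Benjamini--Schramm sense.
\end{theorem}

\subsection{Phase separation}

For planar graphs an atypical edge density is exponentially unlikely \cite{GN}. In the class (\ref{class}), the densities between the atoms cost only a power of $n$.

\begin{theorem}\label{separation}
There is a constant $c_2>0$ such that for every compact interval $J\subset(\kappa_1,\kappa_k)$ of positive length that contains none of the $\kappa_i$,
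\begin{equation}\label{sep}
\PP\Big(\frac{e(C_n)}n\in J\Big)\sim\frac{c_2}{\sqrt n}\,\sum_{i<j}\int_0^1\frac{\mathbf 1\{t\kappa_i+(1-t)\kappa_j\in J\}}{\big(t(1-t)\big)^{5/2}}\,dt\ .
\end{equation}
Conditionally on this event, with probability tending to one, the two largest blocks have different types $i<j$ and have $t(1-\vartheta)n+o(n)$ and $(1-t)(1-\vartheta)n+o(n)$ vertices respectively, where
\[
t\kappa_i+(1-t)\kappa_j=e(C_n)/n\ .
\]
Every other block has $o(n)$ vertices.
\end{theorem}

\section{Proofs}

\subsection{Proofs of Sections 2.1 and 2.2}

\pf{Lemma \ref{poisson}} Mark the blocks in the class $b$ by a variable $t_b$, and put
\[
H(z)=\sum_bt_b\,\ell(b)\,\frac{z^{|b|-1}}{(|b|-1)!}\ .
\]
The exponential generating function $F$ of vertex-rooted connected members of $\cG(\cB)$ satisfies $F(z)=z\exp H(F(z))$, see \cite[Section 1.3]{HP}. By Lagrange inversion, the total weight of $\cC_n$ is
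\[
n!\,n^{-2}\,[z^{n-1}]\,e^{nH(z)}=n!\,n^{-2}x^{1-n}e^{n\Lambda}\ \EE\Big[\prod_bt_b^{Z_b}\,;\ \Sigma_n=n-1\Big]\ .
\]
Setting all $t_b=1$ gives (\ref{cn}), and dividing by (\ref{cn}) gives the first statement.\epf

\pf{Lemma \ref{closed}} Suppose first that a graph with at most $r$ new vertices is glued to a member of $\cP(\cD)$ at a single skeleton vertex $a$. The result is again in $\cP(\cD)$. Indeed, make one of the new vertices $z$ a skeleton vertex whose only skeleton neighbour is $a$. The glued graph then consists of at most one plain edge $az$ and at most one gadget of size less than $r$ with poles $a,z$.

We now check the minor operations. A gadget that loses its last inner vertex is removed together with its skeleton edge.
\begin{itemize}
\item Deleting a plain edge keeps the skeleton planar. Deleting an edge or an inner vertex of a gadget keeps the gadget admissible.
\item Deleting a skeleton vertex turns the gadgets at that vertex into graphs glued at a single skeleton vertex.
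\item Contracting an edge of a gadget reduces its size. It may create an edge between the poles. If this edge is not already present, we add it as a plain edge parallel to the skeleton edge of the gadget.
\item To contract a plain edge $uv$, we contract it in the skeleton and merge parallel plain edges. The gadgets with poles $u,v$ become graphs glued at a single skeleton vertex.
\end{itemize}
Hence $\cP(\cD)$ is minor-closed.

An inner vertex has degree at most $r+1$. So a representation of $K_{r+3}$ could contain no gadget, and $K_{r+3}$ would be planar, which it is not. Finally, a gadget has at most $(r+3)/2$ edges per inner vertex, and there are at most $3$ plain edges per skeleton vertex. Thus $e(b)\le(r+3)|b|/2\le(r+3)(|b|-1)$.\epf

\pf{Lemma \ref{unique}} Every atom $N$ has the following two properties.
\begin{itemize}
\item[(i)] Its inner vertices induce a connected graph, and both poles have inner neighbours.
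\item[(ii)] No inner vertex separates $u$ from $v$ in $N$.
\end{itemize}
The poles have inner neighbours because $N+uv$ is $2$-connected. If the inner graph were disconnected, $N$ would be an expansion of parallel edges $uv$ by smaller gadgets. If an inner vertex $z$ separated the poles, $N$ would be such an expansion of a multigraph on the path $uzv$.

By (i), (ii) and the $2$-connectivity of $N+uv$, an atom is itself $2$-connected. Also, replacing an edge that lies on a cycle by an atom creates no cut vertex. So all the expansions in the statement are blocks.

Conversely, let $G\in\cP(\cD)$ be a block. Choose a representation that minimizes the sum of the squared sizes of the gadgets. The skeleton is connected and has no cut vertex, since $G$ has these properties. Let $N$ be one of the gadgets and $z$ a vertex of $N$. As $G-z$ is connected, every remaining inner vertex is joined to a remaining pole by a path in $N-z$. Hence $N+uv$ is $2$-connected. If $N$ were decomposable, we could substitute its skeleton for the edge that carries $N$. This would keep the skeleton planar and the gadgets admissible, and would decrease the sum of squares. So all gadgets are atoms.

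Now let $|G|>2r+2$. By (i), the poles of an atom are the neighbours of its set of inner vertices. A representation is therefore determined by its family of inner sets. Let $A$ and $A'$ be inner sets from two representations. We claim that
\begin{equation}\label{nested}
A\subset A'\ ,\quad\text{or}\quad A'\subset A\ ,\quad\text{or}\quad A,A'\text{ are disjoint and not adjacent.}
\end{equation}
Otherwise $A\cup A'$ is connected and is larger than both sets. Then $A'$ contains a pole $u$ of $A$, and $A$ contains a pole $u'$ of $A'$. Let $v$ and $v'$ be the other poles. All neighbours of $A\cup A'$ lie in $\{v,v'\}$, and $G$ has a vertex outside $A\cup A'\cup\{v,v'\}$. Since $G$ is $2$-connected, $v$ and $v'$ are distinct and lie outside $A\cup A'$. A path from $u$ to $v$ in the atom on $A$ starts in $A'$ and ends outside $A'$, so it meets $u'$ or $v'$. But $v'$ is not a vertex of this atom. Hence $u'$ separates $u$ from $v$, contrary to (ii). This proves (\ref{nested}).

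Suppose that the two families of inner sets differ. Take a set $A$ that is maximal under inclusion in their symmetric difference, say from the first family, and let $u,v$ be its poles. No set of the second family contains $A$, by maximality and because the sets of the first family are disjoint. By (\ref{nested}), each set of the second family is either a proper subset of $A$, or is disjoint from $A$ and not adjacent to it.

Consequently $u$ and $v$ are vertices of the second skeleton, and the atom on $A$ is an expansion, by smaller gadgets, of a submultigraph $S'$ of that skeleton. Since $G$ is $2$-connected and has a vertex outside $A\cup\{u,v\}$, it contains a path from $u$ to $v$ that avoids $A$. This gives a path in the second skeleton that has only its ends in common with $S'$. So $S'+uv$ is planar and the atom on $A$ is decomposable, a contradiction.\epf

\subsection{Proofs of Section 2.3}

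\pf{Proposition \ref{families}} Limits in this proof refer to $r\to\infty$. Give $\Omega$ the uniform measure. Let $X$ be the number of edges between inner vertices, and $Y$ the number of edges at the poles. These are independent binomial variables with success probability $1/2$, and with $M=\binom r2$ and $2r$ trials respectively. Write $F_X,F_Y$ for their distribution functions, and put
\[
h=\lceil r^{5/4}\rceil\ ,\qquad s=\lceil r^{4/5}\rceil\ ,\qquad p=2^{-r/4}\ ,\qquad m_i=\lfloor M/2\rfloor-(k+1-i)h\ .
\]
The bound $X\le m_i$ will separate the numbers of edges, and a bound on $Y$ will balance the cardinalities.

For a symmetric binomial variable $W$ with $T$ trials,
\begin{equation}\label{ratio}
\PP(W=j-1)/\PP(W=j)=j/(T-j+1)\ .
\end{equation}
Hence, for $a\ge0$ and every integer $m$ with $0\le m\le T/2-a$,
\begin{equation}\label{tail}
\PP(W\le m-s)\le(1-2a/T)^s\ \PP(W\le m)\ .
\end{equation}
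Since $hs/M\to\infty$, this gives $F_X(m_i-s)=o(F_X(m_i))$. Applying (\ref{ratio}) $kh$ times from the mode, we also get
\[
F_X(m_i)\ge\PP(X=m_1)\ge\frac{\big(1-O(h/M)\big)^{kh}}{M+1}=e^{-O(\sqrt r)}\ .
\]

Let $d_i$ be the least integer with $F_X(m_i)F_Y(d_i)\ge p$. Hoeffding's inequality gives $F_Y(r/2)\le e^{-r/4}<p$, so $d_i>r/2$. By (\ref{ratio}) this implies $F_Y(d_i)\le5F_Y(d_i-1)$. The down-sets
\[
\cU_i=\{X\le m_i,\ Y\le d_i\}
\]
therefore satisfy $p\le\PP(\cU_i)\le5p$. In particular $F_Y(d_i)\to0$, so $d_i\le r-\sqrt r$ for large $r$ by the central limit theorem. Now (\ref{tail}) gives $F_Y(d_i-s)=o(F_Y(d_i))$. It follows that the down-set
\[
\cD_0=\bigcup_{i=1}^k\ \cU_i\cap\{X\le m_i-s\ \text{ or }\ Y\le d_i-s\}
\]
has probability $o(p)$.

It remains to make the cardinalities equal. Call $N\in\Omega$ \emph{good} if $N+uv$ is $3$-connected, is non-planar and has no non-trivial automorphism. Good gadgets are atoms, and each of their $\Gamma$-orbits has exactly $2\cdot r!$ elements. For a uniform $N\in\Omega$, the graph $N+uv$ is a uniform graph on $r+2$ vertices conditioned to contain one given edge. By Theorem \ref{random}, $N$ fails to be good with probability $O(2^{-2r/5})$.

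Let $\cR_i^0$ be the set of $N\in\cU_i\setminus\cD_0$ such that every spanning subgraph of $N$ outside $\cD_0$, including $N$ itself, is good. Then $\cD_0\cup\cR_i^0$ is a down-set. If $N\in\cU_i$, then a spanning subgraph of $N$ outside $\cD_0$ misses fewer than $2s$ edges of $N$. A given gadget can be extended by fewer than $2s$ edges in at most $r^{4s}=2^{o(r)}$ ways. So
\[
\PP(\cU_i\setminus\cR_i^0)\le\PP(\cD_0)+2^{-2r/5+o(r)}=o(p)\ ,
\]
and $\PP(\cR_i^0)\ge p/2$ for large $r$.

From each $\cR_i^0$ remove $\Gamma$-orbits one at a time, always taking an orbit with the largest number of edges, until $\min_j|\cR_j^0|$ elements remain. This number is reached exactly, because all orbits have the same size. Call the result $\cR_i$. The order of removal preserves (a), and (b) has just been proved. Each member of $\cR_i$ has between $m_i-s$ and $m_i+2r$ edges. Since $h-s-2r\ge r^{5/4}/2$ for large $r$, (c) follows.\epf

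\pf{Proposition \ref{blocks}} Let $K_i$ and $w_i$ be the functions in (\ref{subst}) for the down-set $\cD_i$. By Proposition \ref{families}(b), $K_i(x,1)$ and $w_i(x,1)$ do not depend on $i$. The radius of convergence $R(y)$ of $B(\cdot,y)$ is continuous and decreasing (Theorem \ref{planar}). So there is a unique $x_c>0$ with
\[
x_c=R(w_c)\ ,\qquad\text{where}\quad w_c=2e^{K_c}-1\ ,\quad K_c=K_i(x_c,1)\ .
\]
Since $w_c\ge1$, estimate (\ref{large}) of the appendix shows, with absolute constants, that
\begin{equation}\label{Kc}
x_c\asymp w_c^{-3}\ ,\qquad K_c=\tfrac13\log(1/x_c)+O(1)\ .
\end{equation}

\emph{Step 1: location of the critical point.} Put
\[
\tau=|\cR_1|\,\frac{x_c^r}{r!}\ ,\qquad a_j=2^{j(j+3)/2}\,\frac{x_c^j}{j!}\ ,
\]
so that $a_j$ is the weight of all gadgets of size $j$. As $r\to\infty$, Proposition \ref{families}(b) gives
\begin{equation}\label{tau}
2^{-r/4-1}a_r\le\tau\le a_r\ ,\qquad \tau\le K_c\le\sum_{j=1}^{r-1}a_j+(1+o(1))\,\tau\ .
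\end{equation}
If $x_c\ge2^{-r/3}$, then $\tau\ge2^{r^2/6-O(r\log r)}$, whereas $K_c=O(r)$ by (\ref{Kc}). This is impossible for large $r$. So $x_c<2^{-r/3}$, and $K_c\to\infty$. If $x_c\le2^{-r}$, then $a_j\le2^{-j(r-3)/2}$ for all $j\le r$, and (\ref{tau}) would give $K_c=o(1)$. So $x_c>2^{-r}$, and $K_c=O(r)$.

It follows that $a_r\le2^{r/4+o(r)}$, and hence
\[
a_{r-1}^{1/(r-1)}=\big(2^{-1/2}+o(1)\big)\,a_r^{1/r}\le2^{-1/4+o(1)}\ .
\]
Thus $a_{r-1}$ is exponentially small in $r$, and so is $a_1=4x_c$. The ratios $a_{j+1}/a_j=2^{j+2}x_c/(j+1)$ increase with $j$, so $a_j\le\max\{a_1,a_{r-1}\}$ for $1\le j<r$. Altogether,
\begin{equation}\label{step1}
x_c<2^{-r/3}\ ,\qquad K_c\to\infty\ ,\qquad K_c=O(r)\ ,\qquad \tau/K_c\to1\ .
\end{equation}

\emph{Step 2: a random sum.} Fix $i$. Let $Q_n$ have the law $\PP(Q_n=q)=b_{n,q}w_c^q/b_n(w_c)$. Note that $n-1\le Q_n\le3n$. Independently of $Q_n$, let $(\xi_j,\zeta_j)$ be independent copies of a pair $(\xi,\zeta)$ with
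\[
\EE\big[z^{\xi}y^{\zeta}\big]=w_i(x_cz,y)/w_c\ .
\]
These are the numbers of inner vertices and of edges of a random bundle. Put
\[
V_n=n+\sum_{j\le Q_n}\xi_j\ ,\qquad E_n=\sum_{j\le Q_n}\zeta_j\ ,\qquad \pi_n=b_n(w_c)\,\frac{x_c^n}{n!}\ .
\]
Then
\begin{equation}\label{mix}
x_c^m\,[x^my^l]\,B\big(x,w_i(x,y)\big)=\sum_{n=2}^m\pi_n\,\PP(V_n=m,\ E_n=l)\ .
\end{equation}
Neither $\pi_n$ nor the law of $V_n$ depends on $i$.

Let $\nu=2e^{K_c}/w_c$, so that $1\le\nu\le2$. Since $K_i$ has degree at most $r$ in $x$, differentiation gives
\begin{equation}\label{moments}
\EE\xi\le\nu rK_c\ ,\qquad \EE\xi^2\le\nu r^2(K_c+K_c^2)=O(r^4)\ .
\end{equation}
As $n/2\le Q_n\le3n$, we get $\EE V_n^2=O(r^4)\,n\,\EE Q_n$. By (\ref{mix}), (\ref{large}) and (\ref{Kc}), the sum in (c) is at most
\[
\frac1{x_c}\sum_n\pi_n\,\EE V_n^2=\frac{O(r^4)}{x_c}\sum_{n,q}nq\,b_{n,q}\,w_c^q\,\frac{x_c^n}{n!}=O(r^4x_cw_c)=O\big(r^4x_c^{2/3}\big)\ .
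\]
Together with (\ref{step1}) this proves (c).

\emph{Step 3: proof of (a).} In this step and the next, $r$ is fixed and constants may depend on it. Theorem \ref{planar} gives $\pi_n\sim\beta(w_c)n^{-7/2}$. It also gives, uniformly for $n\ge2$ and $|\theta|,|\theta'|\le1$,
\begin{equation}\label{mgf}
\EE\,e^{\theta V_n+\theta'E_n}=e^{\theta n}\,\frac{b_n\big(w_i(x_ce^\theta,e^{\theta'})\big)}{b_n(w_c)}=e^{n\psi(\theta,\theta')+O(1)}\ ,
\end{equation}
where $\psi(\theta,\theta')=\theta+\log R(w_c)-\log R\big(w_i(x_ce^\theta,e^{\theta'})\big)$ is smooth.

In the same way, with $\mu=-w_cR'(w_c)/R(w_c)$, the moment generating function of $(Q_n-\mu n)/\sqrt n$ converges to that of a centred normal law with some variance $\sigma^2\ge0$. In particular $1\le\mu\le3$. We define
\begin{equation}\label{rho}
\alpha=1+\mu\,\EE\xi\ ,\qquad \rho_i=\mu\,\EE\zeta/\alpha\ ,
\end{equation}
so that $\nabla\psi(0,0)=(\alpha,\alpha\rho_i)$.

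The variable $\xi$ takes each of the values $0,3,4$ with positive probability, since $K_5-uv$ and $K_6-uv$ are admissible atoms. So the lattice local limit theorem \cite[Chapter VII]{Petrov} applies to its partial sums. Conditioning on $Q_n$ and using the central limit theorem for $Q_n$, we obtain
\begin{equation}\label{llt}
\sup_m\Big|\sqrt n\,\PP(V_n=m)-\varphi\Big(\frac{m-\alpha n}{\sqrt n}\Big)\Big|\to0\ ,
\end{equation}
where $\varphi$ is the centred normal density with variance $\mu\operatorname{Var}\xi+\sigma^2(\EE\xi)^2>0$.

We also need a summable bound. Tilt the law by $e^{\theta V_n}$ with $\theta=\pm n^{-1/2}$. Under the tilted law and given $Q_n$, the $\xi_j$ with $j\le Q_n$ are still independent and identically distributed, and their largest point probability is bounded away from one. By the Kolmogorov--Rogozin inequality \cite[Chapter III]{Petrov}, the tilted probability of $V_n=m$ is $O(n^{-1/2})$. With (\ref{mgf}) this gives
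\begin{equation}\label{dom}
\PP(V_n=m)\le C\,n^{-1/2}\exp\big(-|m-\alpha n|/\sqrt n\big)\ .
\end{equation}

By (\ref{dom}), the terms with $|m-\alpha n|>m^{2/3}$ contribute at most $Cm\exp(-m^{1/6})$ to $\sum_{n\le m}\pi_n\PP(V_n=m)$. In the other terms $\pi_n\sim\beta(w_c)(m/\alpha)^{-7/2}$. By (\ref{llt}) and (\ref{dom}), the sum of $\PP(V_n=m)$ over these $n$ tends to $1/\alpha$. Hence (a) holds with $c_0=\beta(w_c)\,\alpha^{5/2}$.

\emph{Step 4: proof of (b).} By (\ref{mgf}) and the exponential Markov inequality, for every $\eta>0$ there is $c>0$ such that for all $n\le m$
\[
\PP\big(|V_n-\alpha n|>\eta m\big)+\PP\big(|E_n-\alpha\rho_in|>\eta m\big)\le Ce^{-cm}\ .
\]
Take $\eta=\delta/(1+\rho_i)$. If $V_n=m$ and $|E_n-\rho_im|>\delta m$, then one of these two events occurs. So (b) follows from (\ref{mix}) and (a).

\emph{Step 5: the gaps.} Let $\bar e_i$ be the average number of edges in $\cR_i$. The polynomials $K_i$ differ only in the terms that come from $\cR_i$. So $\EE\zeta$ increases by $\nu\tau(\bar e_{i+1}-\bar e_i)$ when $i$ is replaced by $i+1$. Since $\mu\nu\ge1$, (\ref{moments}) gives $\alpha\le\mu\nu(1+rK_c)$. By (\ref{rho}), Proposition \ref{families}(c) and (\ref{step1}),
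\[
\rho_{i+1}-\rho_i\ge\frac{\tau}{1+rK_c}\cdot\frac{r^{5/4}}2\ge\frac{r^{1/4}}4
\]
for large $r$.\epf

\subsection{Proofs of Sections 3.1 and 3.3}

The condensation estimate below follows a pattern familiar from zero-range processes \cite{JMP,Gro} and random allocations \cite{Janson}. The conditioning in Lemma \ref{poisson} costs only a power of $n$, because the excess mass can be placed in a single block. Events that are sufficiently unlikely under the product measure therefore remain unlikely.

For later use we allow any family $\cB\subset\cB^1\cup\dots\cup\cB^k$ as in Section 2.1 whose weights at $x=x_c$ satisfy
\begin{equation}\label{regular}
\lambda_m\sim c_1m^{-5/2}\qquad\text{for some }c_1>0\ .
\end{equation}
Its critical densities (\ref{critical}) again satisfy $\vartheta\le1/2$ and $\kappa_0\le1$.

Fix $0<\delta<1/8$ and put $\epsilon=\delta/(24(r+3))$. Call a block \emph{large} if its mass exceeds $\epsilon n$. In the Poisson ensemble, let $L$ be the number of large blocks, and let $\Sigma'$ and $E'$ be the total mass and the total number of edges of the other blocks. Define the event
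\[
\cT=\big\{|\Sigma'-\vartheta n|\le\delta n\ ,\ \ |E'-\kappa_0n|\le\delta n\big\}\ .
\]
Below, constants in bounds involving powers of $n$ may depend on $\delta$. Those in $O(\delta)$ do not, and such bounds hold for all sufficiently large $n$.

\begin{lemma}\label{cond}
Under (\ref{regular}), $\PP(\cT^c)=O(n^{-3})$. For each fixed $j\ge1$,
\[
\PP(\Sigma_n=n-1,\ L\ge j)=O(n^{-1-j/2})\ .
\]
Moreover,
\begin{equation}\label{norm}
\PP(\Sigma_n=n-1)\sim c_1(1-\vartheta)^{-5/2}\,n^{-3/2}\ .
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} Each of $\Sigma'$ and $E'$ has the form $F=\sum f(b)Z_b$, summed over the blocks that are not large, with $0\le f(b)\le(r+3)(|b|-1)$. Take $\theta=\pm6\log n/(\delta n)$. Then $e^{|\theta|f(b)}\le n^{1/4}$ for all these blocks, and
\[
\log\EE\,e^{\theta(F-\EE F)}=n\sum_b\lambda(b)\big(e^{\theta f(b)}-1-\theta f(b)\big)\le(r+3)^2n^{5/4}\theta^2\sum_{m\le\epsilon n}m^2\lambda_m\ .
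\]
The last sum is $O(n^{1/2})$, so the right-hand side tends to zero. Hence $\PP(|F-\EE F|>\delta n/2)=O(n^{-3})$. Since $\EE\Sigma'/n\to\vartheta$ and $\EE E'/n\to\kappa_0$, the first claim follows.

The large blocks are independent of the others, and their expected number is $\Lambda_n=n\sum_{m>\epsilon n}\lambda_m=O(n^{-1/2})$. The probability that there are exactly $j$ of them, with total mass $M$, equals
\begin{equation}\label{jblocks}
e^{-\Lambda_n}\,\frac{n^j}{j!}\sum_{\substack{m_1+\dots+m_j=M\\ m_1,\dots,m_j>\epsilon n}}\lambda_{m_1}\cdots\lambda_{m_j}\ \le\ \frac{\Lambda_n^{j-1}}{j!}\ n\max_{m>\epsilon n}\lambda_m\ .
\end{equation}
Taking $M=n-1-\Sigma'$ and summing over the number of large blocks gives the second claim.

On $\cT$ we have $M=(1-\vartheta+O(\delta))n$ and $M>\epsilon n$. So $\Sigma_n=n-1$ forces $L\ge1$. By (\ref{jblocks}), the case $L=1$ contributes $(1+O(\delta))\,c_1(1-\vartheta)^{-5/2}n^{-3/2}$. The cases $L\ge2$ and $\cT^c$ contribute $O(n^{-2})$. Letting $n\to\infty$ and then $\delta\to0$ proves (\ref{norm}).\epf

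By Lemmas \ref{poisson} and \ref{cond}, the blocks of $C_n$ satisfy $\cT$ and $L=1$ with probability tending to one. Since $\delta$ is arbitrary, the largest block $b^*$ of $C_n$ satisfies
\begin{equation}\label{giant}
\frac{|b^*|}n\to1-\vartheta\ ,\qquad\frac{e(C_n)-e(b^*)}n\to\kappa_0\qquad\text{in probability.}
\end{equation}
The conditioning in Lemma \ref{poisson} involves only the masses. So given the masses, the blocks are independent, and a block with $m$ vertices is distributed, up to isomorphism, as a uniform element of $\cB_m$. Finally, (\ref{cn}) and (\ref{norm}) give
\begin{equation}\label{count}
|\cC_n|\sim c\,n^{-7/2}\,\big(e^\Lambda/x_c\big)^n\,n!\qquad\text{for some }c>0\ .
\end{equation}

\pf{Theorem \ref{main}} Let $\cB$ be the family (\ref{class}). The $\rho_i$ are distinct, so by Proposition \ref{blocks}(b) the intersection of two of the sets $\cB^i_m$ is an exponentially small part of each. By Proposition \ref{blocks}(a), $|\cB_m|\sim kc_0\,m^{-7/2}x_c^{-m}m!$, which gives (\ref{regular}).

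For the same reason, a uniform element $b$ of $\cB_m$ has each type $i$ with probability $1/k+o(1)$. For every $\delta>0$ it satisfies $|e(b)-\rho_im|\le\delta m$ for its own type $i$, except with exponentially small probability. Applying this to $b^*$ and using (\ref{giant}) proves the statement for $C_n$.

For a uniform graph from a proper addable minor-closed class, the number of vertices outside the largest component is tight \cite{McD09}. Given its vertex set, a component with more than $n/2$ vertices is a uniform connected member of the class. This gives the second statement.\epf

\pf{Theorem \ref{separation}} We estimate the probability in the Poisson ensemble that $\Sigma_n=n-1$ and that the total number of edges lies in $nJ$. By Lemma \ref{cond} we may assume $\cT$ and $L\in\{1,2\}$, at a cost of $O(n^{-5/2})$. By the preceding proof we may also assume that every large block $b$ of type $i$ has $|e(b)-\rho_i|b||\le\delta|b|$, at an exponentially small cost.

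If $L=1$, or if $L=2$ and the two types agree, then the edge density is within $O(\delta)$ of some $\kappa_i$. For small $\delta$ it does not lie in $J$.

Otherwise the two large blocks have types $i<j$ and masses $tM$ and $(1-t)M$, where $M=n-1-\Sigma'=(1-\vartheta+O(\delta))n$. The edge density is then
\begin{equation}\label{lever}
\kappa_0+(1-\vartheta)\big(t\rho_i+(1-t)\rho_j\big)+O(\delta)=t\kappa_i+(1-t)\kappa_j+O(\delta)\ .
\end{equation}
Since $J$ has positive distance from the atoms, only values of $t$ in a fixed compact subset of $(0,1)$ matter. For small $\delta$, all of them give masses above $\epsilon n$.

Let $I$ be an interval in this range. Given the small blocks, the probability of exactly two large blocks, with types $i<j$, total mass $M$ and $t\in I$, is by (\ref{jblocks}) and (\ref{regular})
\[
(1+o(1))\,\frac{n^2}{k^2}\sum_{m:\ m/M\in I}\lambda_m\lambda_{M-m}=\frac{c_1^2\,n^2}{k^2M^4}\Big(\int_I\frac{dt}{(t(1-t))^{5/2}}+o(1)\Big)\ .
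\]
By (\ref{lever}), we obtain upper and lower bounds by enlarging and shrinking $J$ by $O(\delta)$. Divide by (\ref{norm}), and let $n\to\infty$ and then $\delta\to0$. This gives (\ref{sep}) with $c_2=c_1k^{-2}(1-\vartheta)^{-3/2}$.

The sum of integrals in (\ref{sep}) is positive, so the events that we discarded have conditional probability $o(1)$. The remaining statements follow from (\ref{lever}), because $\delta$ and $\epsilon$ are arbitrarily small.\epf

\subsection{Proofs of Section 3.2}

\pf{Theorem \ref{local}} We prove (\ref{second}) by splitting vertices. Let $G\in\cC_n$ with $n\ge2$, and let $z$ be a vertex. Add a new vertex $n+1$ adjacent to $z$, and transfer some of the edges at $z$ to $n+1$. We count choices for which the result lies in $\cC_{n+1}$.

Suppose that $z$ lies in $l$ blocks. Let $b$ be one in which its degree $d$ is largest, so that $\deg(z)^2\le l^2d^2\le2^{l+1}d^2$. We may always transfer all edges at $z$ of any set of blocks, since the new edge is then a bridge. This gives $2^l$ choices.

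If $d>r+1$, then $z$ is a skeleton vertex in a representation of $b$ by atoms, and it meets $d'\ge d/r$ skeleton edges. Draw the skeleton in the plane. Transferring a non-empty proper interval of the cyclic order at $z$ keeps the skeleton planar, so the split block stays in the same class $\cP(\cD_i)$. There are $d'(d'-1)\ge d^2/(2r^2)$ such intervals, and they transfer different sets of edges. Each of the other $l-1$ blocks may again be transferred or not.

In both cases there are at least $\deg(z)^2/(8(r+1)^2)$ choices. The graph $G$ and the choice can be recovered from the new graph $G'$ and the neighbour $z$ of $n+1$. By Lemma \ref{closed} and the symmetry of the labels,
\[
\sum_{G\in\cC_n}\sum_{z\in[n]}\frac{\deg_G(z)^2}{8(r+1)^2}\le\sum_{G'\in\cC_{n+1}}\deg_{G'}(n+1)\le2(r+3)\,|\cC_{n+1}|\ .
\]
Since $|\cC_{n+1}|/|\cC_n|=O(n)$ by (\ref{count}), this proves (\ref{second}).

For the second statement consider the truncated average degree
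\[
\bar d(G)=\frac1n\sum_{z\in[n]}\min\{\deg_G(z),\,r+1\}\ .
\]
Let $b$ be a block of $G$. Its inner vertices have degree at most $r+1$ in $b$. The degrees in $b$ of its skeleton vertices add up to at most $6n$, because the plain edges form a simple planar graph and each inner vertex has at most two skeleton neighbours. Hence
\[
2e(b)-6n\le n\,\bar d(G)\le2e(G)\ .
\]
Recall (\ref{giant}) and $\kappa_0\le1$. With probability tending to one, if $b^*$ has type $i$ then
\begin{equation}\label{intervals}
\bar d(C_n)\in I_i=\big[\,2(1-\vartheta)\rho_i-7\ ,\ 2(1-\vartheta)\rho_i+3\,\big]\ .
\end{equation}
The intervals $I_1$ and $I_2$ are at distance at least $r^{1/4}/4-10\ge1$, by (\ref{rchoice}). Each contains $\bar d(C_n)$ with probability at least $1/k-o(1)$. For independent graphs, the Borel--Cantelli lemma shows that both intervals are visited infinitely often. So $\bar d(C_n)$ almost surely diverges. It is the mean of a bounded function under the degree distribution, which therefore does not converge.\epf

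\pf{Theorem \ref{stable}} Define a family $\cB$ by $\cB_m=\cB^1_m$ if $\lfloor\sqrt{\log_2m}\rfloor$ is even, and $\cB_m=\cB^2_m$ otherwise. It satisfies (\ref{regular}) by Proposition \ref{blocks}(a). So (\ref{giant}), (\ref{count}) and (\ref{intervals}) hold for $\cG(\cB)$, with its own critical densities. By (\ref{count}) the radius of convergence is positive.

Take $n=2^{j^2+j}$ with $j\to\infty$. With probability tending to one $n/3\le|b^*|\le n$, and then $\lfloor\sqrt{\log_2|b^*|}\rfloor=j$. By Proposition \ref{blocks}(b), with probability tending to one $b^*$ has type $1$ for even $j$ and type $2$ for odd $j$. Since $\bar d$ is bounded, (\ref{intervals}) shows that $\EE\,\bar d(C_n)$ has accumulation points in both $I_1$ and $I_2$. So the degree of the root does not converge in distribution.\epf

\section{Connection to first order transitions}

Give each member $G$ of $\cG$ the weight $y^{e(G)}$, where $y>0$. A weighted proper addable minor-closed class has a growth constant $\gamma(y)$ \cite{McD13}, and $\log\gamma(y)$ plays the role of a free energy. Theorem \ref{main} implies
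\[
\log\gamma(y)-\log\gamma(1)\ge\max\{\kappa_1\log y,\ \kappa_k\log y\}\ .
\]
So the free energy is not differentiable at $y=1$, and the uniform measure lies exactly at a first order transition. Theorem \ref{separation} describes the coexistence region. Two phases can be joined at a single cut vertex, and accordingly their coexistence costs only a polynomial factor.

Planarity of the skeleton supplies the exponent $7/2$ in Proposition \ref{blocks}(a), which makes $\vartheta$ finite. Large gadgets then make $\vartheta$ smaller than one. If $\vartheta$ exceeded one, the class would be subcritical and (\ref{lln}) would hold by \cite{DFKKR}.

Georgakopoulos and Wagner \cite{GW} conjecture that the uniform graph from every minor-closed class converges in a topology that allows infinite degrees. As a statement about convergence in distribution, this conjecture is not decided here. In the class (\ref{class}) the probabilities of the phases converge, and the class in Theorem \ref{stable} is only block-stable. We also do not know whether the edge density in an addable minor-closed class is always concentrated near finitely many values.

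\section{Summary}

We have constructed proper addable minor-closed classes in which the edge density of the uniform random graph has a non-degenerate limit law. The construction attaches gadgets to the edges of a planar skeleton and uses $k$ down-sets of exactly equal cardinality. The block sizes condense, and the type of the giant block determines the edge density. As a consequence almost sure local convergence fails, although the degrees have bounded second moment. Densities between the atoms occur with probability of order $n^{-1/2}$, through the separation of the graph into two giant blocks.

\appendix
\section{Results from graph enumeration}

We use the enumeration of $2$-connected planar graphs by Bender, Gao and Wormald. The notation $b_n(y)$ and $B(x,y)$ is that of Section 2.2. The function
\[
y(t)=\frac{1+2t}{(1+3t)(1-t)}\exp\Big(-\frac{t^2(1-t)(18+36t+5t^2)}{2(3+t)(1+2t)(1+3t)^2}\Big)-1
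\]
is an increasing bijection from $(0,1)$ to $(0,\infty)$. For $y=y(t)$ put
\begin{align*}
R(y)&=\frac{(1+3t)(1-t)^3}{16t^3}\ ,\qquad D_0(y)=\frac{3t^2}{(1-t)(1+3t)}\ ,\\
D_2(y)&=-\frac{16t(1+2t)^2(18+6t+t^2)}{(1+3t)(400+1808t+2527t^2+1155t^3+237t^4+17t^5)}\ .
\end{align*}

\begin{theorem}\label{planar}
The function $R$ is analytic on $(0,\infty)$ with $R'<0$. There is a positive continuous function $\beta$ such that, uniformly for $y$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{bn}
b_n(y)\sim\beta(y)\,n^{-7/2}R(y)^{-n}\,n!\ .
\end{equation}
Moreover,
\begin{equation}\label{BD}
\partial_yB(x,y)=\frac{x^2}2\cdot\frac{1+D(x,y)}{1+y}\ ,
\end{equation}
where $D$ is a power series with non-negative coefficients. As $x$ increases to $R(y)$, with $z=1-x/R(y)$,
\[
D(x,y)=D_0(y)+D_2(y)\,z+O(z^{3/2})\ .
\]
\end{theorem}

\noindent\textbf{Proof.} See \cite{BGW}. The uniform estimate is obtained there for $[x^n]D(x,y)$, with the power $n^{-5/2}$, and (\ref{bn}) follows by integrating (\ref{BD}) in $y$. The formulas are reproduced in \cite[Section 2]{GN}, where a misprint in $D_2$ is corrected.\epf

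For $y\ge1$ the parameter $t$ is bounded away from zero and $y\asymp(1-t)^{-1}$. So $D_0(y)=O(y)$ and $D_2(y)=O(1)$. By (\ref{BD}), the value of $xy\,\partial_x\partial_yB$ at $x=R(y)$ is
\[
\frac y{1+y}\,R(y)^2\Big(1+D_0(y)-\frac{D_2(y)}2\Big)\ .
\]
Consequently, for $y\ge1$ and with absolute constants,
\begin{equation}\label{large}
R(y)\asymp y^{-3}\ ,\qquad\sum_{n,q}nq\,b_{n,q}\,y^q\,\frac{R(y)^n}{n!}=O\big(y\,R(y)^2\big)\ .
\end{equation}

\begin{theorem}\label{random}
With probability $1-O(2^{-2n/5})$, a uniformly random graph on $[n]$ is $3$-connected, is non-planar and has no non-trivial automorphism.
\end{theorem}

\noindent\textbf{Proof.} The number of unlabelled graphs on $n$ vertices is $(1+O(n^22^{-n}))\,2^{\binom n2}/n!$, see \cite[Section 9.1]{HP}. Equivalently, the expected number of non-trivial automorphisms is $O(n^22^{-n})$. The probability that some pair of vertices has fewer than three common neighbours is $O(n^4(3/4)^n)$, and $3/4<2^{-2/5}$. If there is no such pair, the graph is $3$-connected. Finally, the probability of having at most $3n$ edges decays exponentially in $n^2$.\epf

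\end{document}
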